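\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Spectral and mixing bounds for vertex-transitive digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a connected, aperiodic, vertex-transitive digraph of degree $d$ and isoperimetric constant $h$, we show that the numerical range of the normalised adjacency operator on functions of mean zero lies in the disc of radius $1-2^{-12}h^4/d$. This is optimal up to the constant. More generally, we compare any Markov chain with a transitive group of symmetries, reversible or not, with its lazy version and its abelian quotient. As a consequence, every random walk on a non-abelian finite simple group has the same total variation mixing time as its lazy version, up to an absolute constant factor. The same holds for every card shuffle, apart from the obstruction given by the sign. It fails for perfect groups in general.
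\end{abstract}

\maketitle

\section{Introduction}

Our digraphs are finite, have at least two vertices, and may have loops and multiple arcs. An undirected graph is regarded as a symmetric digraph. Connectedness and isoperimetry refer to the underlying undirected graph. Thus the isoperimetric constant $h$ is the minimum of $|\partial U|/|U|$ over the nonempty sets $U$ containing at most half of the vertices, where $\partial U$ consists of the vertices outside $U$ that are joined to $U$ by an arc in either direction.

The simple random walk on a connected regular digraph converges to the uniform distribution precisely when the digraph is aperiodic, i.e., when the lengths of its closed directed walks have greatest common divisor one. Expansion does not make this statement quantitative, since an expander can be arbitrarily close to a periodic digraph. The usual remedy is to make the walk lazy. This changes the walk, however, and often it is the original one that matters: a given shuffle, or a product of exactly $k$ generators.

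For undirected graphs with enough symmetry no remedy is needed. Breuillard, Green, Guralnick and Tao \cite[Appendix E]{BGGT} showed that the spectrum of a non-bipartite Cayley expander stays away from $-1$. This was quantified by Biswas \cite{Biswas} and by Moorman, Ralli and Tetali \cite{MRT}. Biswas and Saha \cite{BS} extended it to vertex-transitive graphs of degree $d$, obtaining a gap $h^4/(2^9d^{10})$ at $-1$. The gap was improved to order $h^2/d^2$ by Saha \cite{Saha} and to order $h^2/d$ by Hu and Liu \cite{HL}. Following Li and Liu \cite{LL}, Ding, Hu, Liu and Zhou \cite{DHLZ} recently proved that it is at least $\min\{2/d,\gamma/4\}$, where $\gamma$ is the gap at $1$, and that the factor $1/4$ is sharp.

These works concern symmetric operators. For a digraph two new difficulties appear. Every point of the unit circle is now a possible obstruction, and the eigenvalues of a non-normal operator do not control its powers. The customary substitute for eigenvalues is the second singular value \cite{Fill}. It gives nothing here, because it equals $1$ for every Cayley digraph whose generators lie in a coset of a proper subgroup. Our first result overcomes both difficulties.

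\begin{theorem}\label{Thm:Spectral}
Let $P$ be the normalised adjacency operator of a connected, aperiodic, vertex-transitive digraph of degree $d$ and isoperimetric constant $h$. Then every complex function $f$ of mean zero satisfies
$$
|\langle Pf,f\rangle|\le\Big(1-\frac{h^4}{2^{12}d}\Big)\|f\|^2
\qquad\text{and}\qquad
\|P^kf\|\le 2\Big(1-\frac{h^4}{2^{12}d}\Big)^k\|f\|\quad(k\ge0).
$$
In particular, every nontrivial eigenvalue of $P$ has modulus at most $1-h^4/(2^{12}d)$.
\end{theorem}

So every aperiodic vertex-transitive orientation of a bounded-degree expander mixes in logarithmic time. The order $h^4/d$ is optimal in both parameters (Proposition \ref{Prop:SharpSpectral}). The fourth power of $h$, which could be removed from \cite{BS} for graphs, is therefore the true one for digraphs.

The question behind all these bounds is whether laziness is needed for mixing, and it makes sense far beyond expanders. A \emph{transitive chain} is a stochastic matrix $P$ on a finite set $V$ with $|V|\ge2$, together with a finite group $\calG$ acting transitively on $V$ such that $P(gx,gy)=P(x,y)$ for all $g\in\calG$. Random walks on finite groups, with arbitrary step distribution, are the main examples. We attach two chains to $P$. The first is the \emph{lazy chain} $L=(I+P)/2$. The second is the \emph{abelian quotient} $P_\ab$, the chain induced on the set of orbits of $[\calG,\calG]$. It is a random walk on an abelian group, and it is trivial when $\calG$ is perfect.

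Let $\Pi$ be the orthogonal projection onto the constants. For any of these chains $Q$, let $\Delta_Q(k)$ be the total variation distance between $Q^k(x,\cdot)$ and the uniform distribution. It does not depend on $x$. Define the mixing times and the relaxation time by
\begin{gather*}
t(Q,\varepsilon)=\min\{k\ge0:\Delta_Q(k)\le\varepsilon\},\qquad t(Q)=t(Q,1/4),\\
\tau(Q)=\min\{k\ge0:\|Q^k-\Pi\|\le 1/2\},
\end{gather*}
where $\|\cdot\|$ is the operator norm on $\ell^2$ and $\min\emptyset=\infty$.

\begin{theorem}\label{Thm:Mixing}
Let $P$ be a transitive chain. Let $s\ge1$ be such that $\sum_\rho(\dim\rho)^{-s}\le1$, the sum being over the irreducible representations of $\calG$ of dimension at least two. Then
\begin{align}
\max\Big\{\frac{\tau(L)}{16},\,\tau(P_\ab)\Big\}&\le\tau(P)\le\max\big\{46\,\tau(L),\,\tau(P_\ab)\big\},\label{Eqn:Relax}\\
\max\Big\{\frac{t(L)}{16},\,t(P_\ab)\Big\}&\le t(P)\le\max\big\{250\min\{s,\log_2(2t(L))\}\,t(L),\,2\,t(P_\ab)\big\}.\label{Eqn:Mix}
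\end{align}
\end{theorem}

The number $s$ is bounded for the groups of greatest interest, which gives our main application.

\begin{corollary}\label{Cor:Simple}
There is an absolute constant $C$ with the following property. Let $P$ be the random walk on a finite group $G$ driven by an arbitrary probability measure $\mu$.
\begin{enumerate}
\item If $G$ is simple and non-abelian, then $C^{-1}t(L)\le t(P)\le C\,t(L)$.
\item If $G$ is a symmetric group of degree at least two and $b=\sum_g\mu(g)\sgn(g)$, then
$$
C^{-1}\Big(t(L)+\frac1{1-|b|}\Big)\le t(P)\le C\Big(t(L)+\frac1{1-|b|}\Big).
$$
\end{enumerate}
\end{corollary}

No assumption is made on the symmetry of $\mu$, on the size of its support or on its smallest weight. Under a mild further condition even the leading constants agree. Recall that a sequence of chains $Q$ has \emph{cutoff} if $t(Q,\varepsilon)/t(Q)\to1$ for every $\varepsilon\in(0,1)$.

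\begin{corollary}\label{Cor:Cutoff}
Consider a sequence of transitive chains for which $\tau=\tau(L)+\tau(P_\ab)$ is finite and satisfies $\tau\log(2\tau)=o(t(L))$. Then, for all $0<\varepsilon<\varepsilon'<1$,
$$
t(P,\varepsilon')\le\tfrac12t(L,\varepsilon)+o(t(L)),\qquad
\tfrac12t(L,\varepsilon')\le t(P,\varepsilon)+o(t(L)).
$$
In particular, $P$ has cutoff if and only if $L$ has.
\end{corollary}

For reversible chains, the effect of laziness has been analysed through hitting times and maximal inequalities \cite{PS,BHP,HP}. Those arguments rely on reversibility. We know of no earlier comparison of the above kind for non-reversible chains. The closest result that we know is a qualitative one of Bekka and Guivarc'h \cite{BG}. They bound the spectral radius of a random walk in a representation $\rho$ away from $1$ when $\rho\otimes\overline\rho$ has no almost invariant vectors.

The factor $s$ in \eqref{Eqn:Mix} cannot be lowered in general. Proposition \ref{Prop:SharpMixing} gives random walks on perfect groups for which $t(P)/t(L)$ has order $s$, and is at least a constant times $\log\log t(L)$. For perfect groups, the largest possible ratio thus lies between the orders $\log\log t(L)$ and $\log t(L)$. We have not been able to determine it, and we expect the former to be the truth. We also do not address Peres's conjecture that vertex-transitive expanders of bounded degree have cutoff. Corollary \ref{Cor:Cutoff} only shows that, for aperiodic digraphs as for graphs, laziness is irrelevant to it.

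\section{Proof of the spectral bound}

The space of functions on $V$ splits into the part coming from the abelian quotient and its orthogonal complement. On the first part $P$ is diagonal, and Theorem \ref{Thm:Spectral} becomes a question of Diophantine approximation. On the second, every eigenspace of an invariant operator has dimension at least two. This dichotomy is due to Li and Liu \cite{LL} in the symmetric case; see also \cite{DHLZ}.

The new point is to apply the dichotomy to the self-adjoint operators $(zP+\overline zP^*)/2$, for all $|z|=1$, and not to $P$. The phase $z$ disappears on passing from a representation $\rho$ to $\rho\otimes\overline\rho$, a device used in \cite{BG}. The outcome is a bound for the numerical radius, which does control powers.

In the following, $P$ denotes a transitive chain on $V$, and $\langle f,f'\rangle=|V|^{-1}\sum_xf(x)\overline{f'(x)}$. A matrix $A$ on $V$ is \emph{invariant} if $A(gx,gy)=A(x,y)$ for all $g\in\calG$. It acts by $Af(x)=\sum_yA(x,y)f(y)$. An invariant stochastic matrix $Q$ is doubly stochastic, and hence a contraction. We put
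$$
\gamma(Q)=\min\{1-\re\langle Qu,u\rangle:\ \|u\|=1,\ \Pi u=0\}\ge0.
$$
Let $\Pi_\ab$ be the operator of averaging over the orbits of $[\calG,\calG]$, and let $\calN$ be its kernel. Every invariant matrix commutes with $\Pi_\ab$, and $\calN$ has no one-dimensional $\calG$-invariant subspace. The numerical radius of an operator $T$ is $w(T)=\max_{\|f\|=1}|\langle Tf,f\rangle|$, and we set $w(T)=0$ on the zero space. We use two known results.

\begin{theorem}[Berger; see \cite{Pearcy}]\label{Thm:Berger}
Every operator $T$ on a complex Hilbert space satisfies $\|T^k\|\le 2w(T^k)\le2w(T)^k$ for all $k\ge1$.
\end{theorem}

\begin{theorem}[Alon \cite{Alon}]\label{Thm:Alon}
On a simple graph with isoperimetric constant $h$, every function $f$ of mean zero satisfies
$$
\sum_{\text{\rm edges }\{x,y\}}|f(x)-f(y)|^2\ge\frac{h^2}{4+2h^2}\sum_x|f(x)|^2.
$$
\end{theorem}

The following is the basic estimate on $\calN$.

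\begin{theorem}\label{Thm:Radius}
Let $Q$ be an invariant stochastic matrix, and let $A$ be an invariant complex matrix with $|A(x,y)|\le Q(x,y)$ for all $x,y$. Then
$$
w(A|_\calN)^2\le1-\gamma(Q)/2.
$$
\end{theorem}

\begin{proof}
We may assume that $\calN\ne0$. There is a $z$ with $|z|=1$ such that $\lambda=w(A|_\calN)$ is the largest eigenvalue of $(zA+\overline zA^*)/2$ on $\calN$. The corresponding eigenspace is $\calG$-invariant. So it contains an irreducible subspace, of some dimension $m\ge2$. Let $f_1,\dots,f_m$ be an orthonormal basis of this subspace, and define
$$
F=m^{-1/2}(f_1,\dots,f_m)\colon V\to\bbC^m.
$$
The function $\|F(x)\|^2$ does not depend on the choice of basis. It is therefore $\calG$-invariant, and since its mean is $1$, it equals $1$ everywhere. Now
$$
\lambda=\frac1m\sum_{a=1}^m\re\big(z\langle Af_a,f_a\rangle\big)
\le\frac1{|V|}\sum_{x,y}Q(x,y)\,|\langle F(y),F(x)\rangle_{\bbC^m}|.
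$$
Put $u_{ab}=F_a\overline{F_b}$. By the Cauchy--Schwarz inequality,
$$
\lambda^2\le\frac1{|V|}\sum_{x,y}Q(x,y)\,|\langle F(y),F(x)\rangle_{\bbC^m}|^2=\sum_{a,b}\re\langle Qu_{ab},u_{ab}\rangle.
$$
We have $\sum_{a,b}\|u_{ab}\|^2=1$. The mean of $u_{ab}$ is $1/m$ if $a=b$ and $0$ otherwise, so $\sum_{a,b}\|\Pi u_{ab}\|^2=1/m$. For every function $u$,
$$
\re\langle Qu,u\rangle\le\|u\|^2-\gamma(Q)\big(\|u\|^2-\|\Pi u\|^2\big).
$$
Hence $\lambda^2\le1-(1-1/m)\gamma(Q)\le1-\gamma(Q)/2$.
\end{proof}

\begin{remark}
Theorems \ref{Thm:Berger} and \ref{Thm:Radius} give $\|P^k|_\calN\|\le2(1-\gamma(P)/2)^{k/2}$ for every transitive chain. Thus, when $\calG$ is perfect, $P$ relaxes at least as fast as its symmetrisation $(P+P^*)/2$ does in continuous time, up to an absolute constant. No hypothesis of aperiodicity or on the degree is needed for this.
\end{remark}

We turn to the abelian part. Fix $o\in V$. The abelian group $\calG/[\calG,\calG]$ acts transitively on the set of orbits of $[\calG,\calG]$. This set is therefore an abelian group, with the orbit of $o$ as its identity. We regard its characters as functions $\chi$ on $V$. They form an orthonormal basis of the image of $\Pi_\ab$, and they satisfy $\chi(gx)=\chi(go)\chi(x)$. Consequently
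\begin{equation}\label{Eqn:Character}
P\chi=\lambda_\chi\chi,\qquad\lambda_\chi=\sum_yP(o,y)\chi(y).
\end{equation}
If $P$ comes from a digraph, then for every arc $x\to y$ we have $\chi(y)/\chi(x)=\chi(y')$ for some out-neighbour $y'$ of $o$. We write $e(\alpha)=e^{2\pi i\alpha}$.

\begin{lemma}\label{Lem:Character}
Let $\psi\neq1$ be a character on a vertex-transitive digraph. Suppose that $\psi(y)\in e([-\beta,\beta])$ for every out-neighbour $y$ of $o$. Then $h\le6\beta$.
\end{lemma}

\begin{proof}
Let $m\ge2$ be the order of $\psi$. Each $m$-th root of unity is attained on exactly $|V|/m$ vertices. Let $U$ be the set on which $\psi=e(a/m)$ with $1\le a\le\lfloor m/2\rfloor$, so that $|V|/3\le|U|\le|V|/2$. Along an arc, the residue $a$ changes by at most $\beta m$. Hence $\psi$ takes at most $2\beta m$ values on $\partial U$, and $|\partial U|\le2\beta|V|\le6\beta|U|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Spectral}]
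Let $\calG$ be the automorphism group. Taking $|U|=\lfloor|V|/2\rfloor$ shows that $0<h\le2$. We have
$$
\|f\|^2-\re\langle Pf,f\rangle=\frac1{2|V|}\sum_{x,y}P(x,y)|f(x)-f(y)|^2,
$$
and $P(x,y)+P(y,x)\ge1/d$ on each edge of the underlying simple graph. So Theorem \ref{Thm:Alon} gives $\gamma(P)\ge h^2/(24d)$. By Theorem \ref{Thm:Radius} with $A=Q=P$,
\begin{equation}\label{Eqn:NonAbelian}
w(P|_\calN)\le1-\frac{\gamma(P)}4\le1-\frac{h^2}{96d}\le1-\frac{h^4}{384d}.
\end{equation}

Now let $\chi\ne1$ be a character, and write $\lambda_\chi=(1-\delta)e(\alpha)$ with $0\le\delta\le1$. By \eqref{Eqn:Character},
$$
\sum_yP(o,y)|\chi(y)-e(\alpha)|^2=2\delta.
$$
Since $|e(\xi)-1|\ge4|\xi|$ for $|\xi|\le1/2$, every out-neighbour $y$ of $o$ satisfies
$$
\chi(y)=e(\alpha+\xi_y)\quad\text{with}\quad|\xi_y|\le\kappa:=\tfrac14\sqrt{2d\delta}.
$$
By Dirichlet's approximation theorem, there is an integer $1\le j\le12/h$ such that $j\alpha$ is within $h/12$ of an integer. There are two cases.

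If $\chi^j\ne1$, then Lemma \ref{Lem:Character} applied to $\chi^j$ gives $h\le6(j\kappa+h/12)$. Hence $\kappa\ge h/(12j)\ge h^2/144$.

If $\chi^j=1$, then $\chi$ takes its values in the $j$-th roots of unity. Suppose that it took a single value $\zeta$ on the out-neighbours of $o$. Then $\zeta^k=1$ for the length $k$ of every closed directed walk. Aperiodicity would give $\zeta=1$, and connectedness would give $\chi=1$. So $\chi$ takes two different values on the out-neighbours of $o$. Hence $2\kappa\ge1/j$, and $\kappa\ge h/24\ge h^2/48$.

In both cases $\delta=8\kappa^2/d\ge h^4/(2592d)$. The space of functions of mean zero is the orthogonal sum of $\calN$ and the lines spanned by the nontrivial characters, and $P$ preserves each summand. Together with \eqref{Eqn:NonAbelian}, this proves the first inequality. The second follows from Theorem \ref{Thm:Berger}.
\end{proof}

A non-reversible lazy chain can relax much faster than $\gamma(P)$ indicates. For \eqref{Eqn:Relax} we therefore need a version of the above estimate in terms of $\tau(L)$. The second half of the next proof is a discrete form of the argument by which Wei \cite{Wei} turns a resolvent bound into decay of a semigroup.

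\begin{theorem}\label{Thm:Relax}
If $\tau(L)<\infty$, then $\|P^k|_\calN\|\le23\,\tau(L)/k$ for every $k\ge2$.
\end{theorem}

\begin{proof}
Put $\tau=\tau(L)$, and put $L_z=(I+zP)/2$ for $|z|=1$. The matrix $A=(L_z^\tau)^*L_z^\tau$ is dominated entrywise by the stochastic matrix $Q=(L^\tau)^*L^\tau$, and $\gamma(Q)\ge3/4$. Theorem \ref{Thm:Radius} gives $\|L_z^\tau|_\calN\|^4\le5/8$, so that $\|L_z^\tau|_\calN\|\le9/10$. As $L_z$ is a contraction, every $u\in\calN$ satisfies
\begin{equation}\label{Eqn:Resolvent}
\|u\|\le10\|u-L_z^\tau u\|\le10\tau\|u-L_zu\|=5\tau\|u-zPu\|.
\end{equation}
Let $f\in\calN$ and $\phi_j=\sin(\pi j/k)$. Apply \eqref{Eqn:Resolvent} to $u=\sum_{j=0}^k\phi_jz^jP^jf$. Since $\phi_0=\phi_k=0$, we have $u-zPu=\sum_{j=1}^k(\phi_j-\phi_{j-1})z^jP^jf$. Squaring and integrating over the unit circle gives
$$
\sum_{j=0}^k\phi_j^2\|P^jf\|^2\le25\tau^2\sum_{j=1}^k(\phi_j-\phi_{j-1})^2\|P^jf\|^2.
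$$
The sequence $\|P^jf\|$ is non-increasing. So the left side is at least $\frac k2\|P^kf\|^2$, and the right side is at most $25\tau^2\pi^2k^{-1}\|f\|^2$. It remains to note that $5\sqrt2\,\pi<23$.
\end{proof}

\section{Proof of the mixing bounds}

The lazy chain at time $\ell$ is an average of powers of $P$, spread over a window of width about $\sqrt\ell$. Extracting a single power from this average loses a polynomial factor in $\ell$, and this is the source of the logarithm in \eqref{Eqn:Mix}. To avoid the loss we proceed differently. We isolate a part of the lazy chain that has bounded density, and we complete each of its trajectories to one fixed length by further steps of $P$. The result is a large part of a single power of $P$. Its Fourier coefficients can be estimated by the following inequality, at a cost that depends only on the dimension of the representation.

\begin{theorem}[von Neumann \cite{vN}]\label{Thm:vN}
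If $T$ is a contraction on a Hilbert space and $p$ is a polynomial, then $\|p(T)\|\le\max_{|u|=1}|p(u)|$.
\end{theorem}

We first fix some notation. For an invariant matrix $A$, put $\|A\|_1=\sum_y|A(x,y)|$. By transitivity, this is independent of $x$ and equals every column sum of absolute values. The norm $\|\cdot\|_1$ is submultiplicative. The Schur test and the Cauchy--Schwarz inequality give
\begin{equation}\label{Eqn:Norms}
\|A\|\le\|A\|_1\le\|A\|_\HS,\qquad\text{where }\|A\|_\HS^2=\sum_{x,y}|A(x,y)|^2.
\end{equation}
Write $\ell^2(V)=\bigoplus_\rho\rho\otimes\bbC^{m_\rho}$ and $d_\rho=\dim\rho$. Frobenius reciprocity gives $m_\rho\le d_\rho$. By Schur's lemma, an invariant matrix has the form $A=\bigoplus_\rho I\otimes A_\rho$, and
\begin{equation}\label{Eqn:Plancherel}
\|A\|_\HS^2=\sum_\rho d_\rho\|A_\rho\|_\HS^2.
\end{equation}
The space $\calN$ is the sum of the components with $d_\rho\ge2$.

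We have $2\Delta_Q(k)=\|Q^k-\Pi\|_1$. This quantity is non-increasing and submultiplicative in $k$. Hence
\begin{equation}\label{Eqn:Standard}
\Delta_Q(j\,t(Q))\le2^{-j-1}\quad(j\ge1),\qquad\text{and}\qquad\tau(Q)\le t(Q).
\end{equation}
Also $2\Delta_{P_\ab}(k)=\|P^k\Pi_\ab-\Pi\|_1$, so that
\begin{equation}\label{Eqn:Split}
\Delta_{P_\ab}(k)\le\Delta_P(k)\le\Delta_{P_\ab}(k)+\tfrac12\|P^k(I-\Pi_\ab)\|_1.
\end{equation}
The last term is non-increasing in $k$ as well.

Fix $\ell\ge0$ and put $w_j=\binom\ell j2^{-\ell}$, so that $L^\ell=\sum_jw_jP^j$. Define nonnegative invariant matrices by
$$
K_j(x,y)=w_jP^j(x,y)\min\Big\{1,\frac1{|V|\,L^\ell(x,y)}\Big\},\qquad B_j=w_jP^j-K_j,
$$
with the convention $1/0=\infty$. Put $K(z)=\sum_jK_jz^j$ and $B(z)=\sum_jB_jz^j$. Then
\begin{gather}
K(z)+B(z)=\Big(\frac{I+zP}2\Big)^\ell,\label{Eqn:Sum}\\
K(1)(x,y)=\min\{L^\ell(x,y),|V|^{-1}\},\qquad
\|B(1)\|_1=1-\|K(1)\|_1=\Delta_L(\ell).\label{Eqn:Masses}
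\end{gather}

\begin{theorem}\label{Thm:Zeta}
Let $s$ be as in Theorem \ref{Thm:Mixing}, and suppose that $\Delta_L(\ell)\le1/8$. Put $k=\lceil4s\rceil+40$ and $N=k\ell$. Then $\|P^N(I-\Pi_\ab)\|_1\le1/4$.
\end{theorem}

\begin{proof}
Let $|z|=1$. By \eqref{Eqn:Masses}, the entries of $K(z)$ have modulus at most $|V|^{-1}$, so $\|K(z)\|_\HS\le1$. It follows from \eqref{Eqn:Plancherel} and \eqref{Eqn:Norms} that
\begin{equation}\label{Eqn:Blocks}
\|K(z)_\rho\|\le d_\rho^{-1/2},\qquad\|B(z)\|\le\|B(1)\|_1\le1/8.
\end{equation}
The first of these is the familiar multiplicity bound of \cite{SX,Gowers}.

Expand $(K(z)+B(z))^k$ into $2^k$ words. Let $W(z)=\sum_{j=0}^NW_jz^j$ be the sum of the words that contain at least $k/2$ letters $K(z)$. All the coefficients involved are nonnegative matrices. So \eqref{Eqn:Sum} gives $0\le W_j\le\binom Nj2^{-N}P^j$ entrywise. Define
$$
R=\sum_{j=0}^NW_jP^{N-j}.
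$$
Then $0\le R\le P^N$ entrywise, and $R$ has the same row sums as $W(1)$. Each omitted word contains more than $k/2$ letters $B(z)$. Hence
\begin{equation}\label{Eqn:Remainder}
\|P^N-R\|_1=1-\|W(1)\|_1\le2^k8^{-k/2}=2^{-k/2}.
\end{equation}

Let $\rho$ occur in $\calN$, so that $d_\rho\ge2$. For $i\ge k/2$ we have $d_\rho^{-i/2}\le d_\rho^{-k/8}2^{-i/4}$. Therefore \eqref{Eqn:Blocks} gives, for $|z|=1$,
\begin{equation}\label{Eqn:W}
\|W(z)_\rho\|\le\sum_{i\ge k/2}\binom kid_\rho^{-i/2}8^{-(k-i)}
\le d_\rho^{-k/8}\Big(2^{-1/4}+\frac18\Big)^k\le d_\rho^{-k/8}.
\end{equation}
For $1\le a,c\le m_\rho$, consider the scalar polynomial
$$
p_{ac}(u)=\sum_{j=0}^N\big((W_j)_\rho\big)_{ac}\,u^{N-j}=u^N\big(W(1/u)_\rho\big)_{ac}.
$$
By \eqref{Eqn:W}, its modulus on the unit circle is at most $d_\rho^{-k/8}$. As $P_\rho$ is a contraction, Theorem \ref{Thm:vN} gives $\|p_{ac}(P_\rho)\|\le d_\rho^{-k/8}$. The $a$-th row of $R_\rho$ is the sum, over $c$, of the $c$-th row of $p_{ac}(P_\rho)$. So each row of $R_\rho$ has Euclidean norm at most $m_\rho d_\rho^{-k/8}$, and $\|R_\rho\|_\HS^2\le d_\rho^{3-k/4}$. Since $k/4\ge s+10$, it follows from \eqref{Eqn:Plancherel} that
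$$
\|R(I-\Pi_\ab)\|_\HS^2\le\sum_{d_\rho\ge2}d_\rho^{4-k/4}\le2^{-6}\sum_{d_\rho\ge2}d_\rho^{-s}\le2^{-6}.
$$
Finally $\|I-\Pi_\ab\|_1\le2$. Using \eqref{Eqn:Norms} and \eqref{Eqn:Remainder}, we obtain
\[
\|P^N(I-\Pi_\ab)\|_1\le\tfrac18+2\cdot2^{-k/2}\le\tfrac14.\qedhere
\]
\end{proof}

The same completion of trajectories, applied to a single block, gives a bound that is free of $s$.

\begin{lemma}\label{Lem:OneBlock}
Let $\ell,N,r\ge0$ be integers, and let $\Theta$ be either $\Pi$ or $\Pi_\ab$. Then
$$
\tfrac12\|P^{N+r}(I-\Theta)\|_1\le\Delta_L(\ell)+\bbP\big(\Bin(\ell,\tfrac12)>N\big)+\tfrac12\sqrt{N+1}\,\|P^r(I-\Theta)\|.
$$
\end{lemma}

\begin{proof}
Put $R=\sum_{j\le N}K_jP^{N-j}$. Then $0\le R\le P^N$ entrywise, and by \eqref{Eqn:Masses},
$$
\|P^N-R\|_1\le\Delta_L(\ell)+\sum_{j>N}w_j.
$$
The entries of $K_j$ are at most $|V|^{-1}$ and $P$ is doubly stochastic. So the entries of $R$ are at most $(N+1)/|V|$. As their sum is at most $|V|$, we get $\|R\|_\HS^2\le N+1$. By \eqref{Eqn:Norms},
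$$
\|P^{N+r}(I-\Theta)\|_1\le\|R\|_\HS\,\|P^r(I-\Theta)\|+2\|P^N-R\|_1,
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Mixing}]
We begin with the lower bounds. Those involving $P_\ab$ are immediate. For $k\ge1$, Chebyshev's inequality gives $\bbP(\Bin(16k,\frac12)<2k)\le1/9$. As $L^{16k}$ is a binomial average of powers of $P$, it follows that
$$
\|L^{16k}-\Pi\|\le\tfrac19+\|P^{2k}-\Pi\|,\qquad\Delta_L(16k)\le\tfrac19+\Delta_P(2k).
$$
Taking $k=\tau(P)$ in the first inequality gives $\tau(L)\le16\tau(P)$. Taking $k=t(P)$ in the second gives $t(L)\le16t(P)$.

For the upper bounds we may assume that their right sides are finite. The norm $\|P^k-\Pi\|$ is the larger of $\|P_\ab^k-\Pi\|$ and $\|P^k|_\calN\|$. By Theorem \ref{Thm:Relax}, the latter is at most $1/2$ once $k\ge46\tau(L)$. This proves \eqref{Eqn:Relax}.

Put $t=t(L)$. By \eqref{Eqn:Standard} and \eqref{Eqn:Split}, we have $t(P)\le\max\{N,2t(P_\ab)\}$ for every $N$ such that $\|P^N(I-\Pi_\ab)\|_1\le1/4$. Theorem \ref{Thm:Zeta} with $\ell=2t$ provides such an $N$ with $N\le90st$.

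For the other bound, apply Lemma \ref{Lem:OneBlock} with $\Theta=\Pi_\ab$ and
$$
\ell=N=3t,\qquad r=46t\,\big\lceil4+\tfrac12\log_2t\big\rceil.
$$
Then $\Delta_L(\ell)\le1/16$, the binomial term vanishes, and $\sqrt{N+1}\le2\sqrt t$. Theorem \ref{Thm:Relax} and \eqref{Eqn:Standard} give $\|P^r|_\calN\|\le1/(16\sqrt t)$. Hence $\|P^{N+r}(I-\Pi_\ab)\|_1\le1/4$. Since $N+r\le233\,t\log_2(2t)$, this proves \eqref{Eqn:Mix}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Simple}]
Here $V=G$, $P(x,y)=\mu(x^{-1}y)$, and $\calG=G$ acts by left translation. Liebeck and Shalev proved that $\sum_\rho d_\rho^{-2}$, summed over all the irreducible representations, tends to $1$ along the non-abelian finite simple groups \cite{LS05}, and to $2$ along the symmetric groups \cite{LS04}. So $s=2$ is admissible in Theorem \ref{Thm:Mixing} for all but finitely many of these groups. Every finite group admits some $s$, and hence one absolute $s$ serves them all.

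In case (1) the abelian quotient is trivial. In case (2) it has two states, and $\Delta_{P_\ab}(k)=|b|^k/2$. Therefore $\frac12(1-|b|)^{-1}\le t(P_\ab)\le2(1-|b|)^{-1}$. The corollary follows from \eqref{Eqn:Mix}.
\end{proof}

\begin{remark}
Let $S=(2I+P+P^*)/4$ be the lazy symmetrised chain. Then $L^*L\le S$ as quadratic forms. H\"older's inequality for Schatten norms gives the standard estimate $\|L^{2k}-\Pi\|_\HS\le\|S^k-\Pi\|_\HS$. So $t(L)$ is at most twice the $\ell^2$ mixing time of $S$. By Corollary \ref{Cor:Simple}, every $\ell^2$ mixing bound for an undirected Cayley graph of a non-abelian finite simple group therefore holds in total variation, up to an absolute constant, for the non-lazy walk on each of its invariant orientations.
\end{remark}

\begin{proof}[Proof of Corollary \ref{Cor:Cutoff}]
Put $t=t(L)$. The hypothesis implies that $t\to\infty$ and that $\tau\log t=\tau\log\tau+\tau\log(t/\tau)=o(t)$. By \eqref{Eqn:Relax}, $\tau(P)\le46\tau$. Apply Lemma \ref{Lem:OneBlock} with $\Theta=\Pi$ and
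$$
\ell=t(L,\varepsilon),\qquad N=\lceil\ell/2+t^{2/3}\rceil,\qquad r=\tau(P)\lceil\log_2t\rceil.
$$
Since $\ell=O(t)$, the binomial term is $o(1)$. The last term is at most $\sqrt{N+1}/t=o(1)$. Thus $\Delta_P(N+r)\le\varepsilon+o(1)$ and $N+r=\ell/2+o(t)$, which is the first inequality.

In particular, $k=t(P,\varepsilon)$ is $O(t)$. For $\ell'=2k+2\lceil t^{2/3}\rceil$ we then have
$$
\Delta_L(\ell')\le\Delta_P(k)+\bbP\big(\Bin(\ell',\tfrac12)<k\big)\le\varepsilon+o(1),
$$
which is the second inequality. Finally $t/16\le t(P)=O(t)$, so the two inequalities show that cutoff for either chain implies cutoff for the other.
\end{proof}

\section{Sharpness of the bounds}

The extremal examples for Theorem \ref{Thm:Spectral} are abelian, as \eqref{Eqn:NonAbelian} suggests.

\begin{proposition}\label{Prop:SharpSpectral}
For all integers $d\ge2$ and $m\ge3$, there is a connected, aperiodic Cayley digraph of degree $d$ with $1/(6m)\le h\le6/m$ that has a nontrivial eigenvalue of modulus at least $1-2\pi^2/(dm^4)$.
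\end{proposition}

\begin{proof}
Take the group $\bbZ/m^2\bbZ\times\bbZ/(d-1)\bbZ$. The generators are $(m+1,0)$ and the $d-1$ elements $(m,c)$. There are closed directed walks of lengths $m$ and $2m-1$, because $m^2$ divides both $m\cdot m$ and $(m-1)m+m(m+1)$. So the digraph is aperiodic.

The elements $(1,0)$ and $(0,c)$ are differences of two generators. Hence the underlying graph is connected, with diameter at most $3m$. It follows that $|(U+g)\setminus U|\le3m|\partial U|$ for every set $U$ and every element $g$. If $|U|\le|V|/2$, the average of the left side over $g$ is at least $|U|/2$. Thus $h\ge1/(6m)$. Lemma \ref{Lem:Character}, applied to the character $(x,c)\mapsto e(x/m)$, gives $h\le6/m$.

The eigenvalue of the character $(x,c)\mapsto e(x/m^2)$ has modulus
\[
\Big|\frac{d-1}d+\frac{e(m^{-2})}d\Big|\ge1-\frac{1-\cos(2\pi m^{-2})}d\ge1-\frac{2\pi^2}{dm^4}.\qedhere
\]
\end{proof}

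In the next example, the position of the walk records the number of steps taken modulo many primes. A single jump makes the lazy walk forget its past. The non-lazy walk needs many jumps to erase all the records.

\begin{proposition}\label{Prop:SharpMixing}
There are an absolute constant $c>0$ and a sequence of random walks on finite perfect groups, with admissible values $s\to\infty$ in Theorem \ref{Thm:Mixing} and with $t(L)\to\infty$, such that
$$
t(P)\ge c\,s\,t(L)\qquad\text{and}\qquad t(P)\ge c\,t(L)\log\log t(L).
$$
\end{proposition}

\begin{proof}
Let $M$ be large. Choose distinct primes $p_1,\dots,p_M$ in $(M^2,M^3]$, and put $m=p_1\cdots p_M$. Let $D_i\subset\bbF_{p_i}^5$ be the group of vectors with coordinate sum zero, and put $G_i=D_i\rtimes A_5$, where $A_5$ permutes the coordinates. The differences of two standard basis vectors generate $D_i$, and each of them is negated by some element of $A_5$. As $p_i$ is odd, $G_i$ is perfect. Put
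$$
G=\prod_iG_i=D\rtimes F,\qquad D=\prod_iD_i,\qquad F=A_5^M.
$$
Each $G_i$ has at most $|G_i|\le60M^{12}$ irreducible representations. So for $s=13\log_2M+7$,
$$
\sum_{\rho\ne1}d_\rho^{-s}\le(1+60M^{12}2^{-s})^M-1\le e^{1/2}-1<1.
$$

For $a\in D$, let $a_i\in\bbF_{p_i}$ denote the first coordinate of its $i$-th component. Let $D^0$ be the subgroup on which every $a_i$ vanishes, and fix $v\in D$ with every $v_i=1$. Then $D/D^0$ is cyclic of order $m$, generated by $v$. Put $\eta=m^{-4}$. With probability $1-\eta$, a step of the walk is a \emph{drift}: a uniform element of $v+D^0$. With probability $\eta$, it is a \emph{jump}: a uniform element of $F$. The walk starts at the identity, and $o(1)$ refers to $M\to\infty$.

We first show that $m^4\le t(L)\le6m^4$. Let $\sigma$ be the time of the first jump of the lazy walk. Before time $\sigma$ the walk stays in $D$, and $\bbP(\sigma>m^4)\ge1/2$. This gives the lower bound. For the upper bound, note that
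$$
\bbP(m^3<\sigma\le6m^4)\ge1-e^{-3}-1/m.
$$
Condition on a value of $\sigma$ in this range. The number $Z$ of drifts before time $\sigma$ has law $\Bin(\sigma-1,q)$, where $q=(1-\eta)/(2-\eta)\in[\frac13,\frac12]$. For $1\le j<m$,
$$
|\mathbb E\,e(jZ/m)|^2=\big(1-4q(1-q)\sin^2(\pi j/m)\big)^{\sigma-1}\le(1-3m^{-2})^{m^3}\le e^{-3m}.
$$
So $Z$ modulo $m$ is within $o(1)$ of uniform in total variation, and $\bbP(Z=0)=o(1)$. Given $Z\ge1$, the position at time $\sigma-1$ is uniform on $Zv+D^0$. This position is therefore within $o(1)$ of uniform on $D$, and after the jump it is within $o(1)$ of uniform on $G$. The later steps are independent of the earlier ones and do not increase the distance. Hence $\Delta_L(6m^4)\le e^{-3}+o(1)\le1/4$.

Now run the non-lazy walk for $N=\lfloor\frac14m^4\log_5M\rfloor$ steps, and let $J$ be the number of jumps. By Markov's inequality, $J\le\frac12\log_5M$ with probability at least $1/2$. Say that $i$ \emph{survives} if the $i$-th component of every jump fixes the point $1$. Given $J$, the indices survive independently, each with probability $5^{-J}$. So if $J\le\frac12\log_5M$, the conditional probability that no index survives is at most $(1-M^{-1/2})^M=o(1)$.

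If $i$ survives, then each drift increases the coordinate $a_i$ of the position $(a,f)$ by one, and the jumps leave it unchanged. Thus $a_i=N-J$ in $\bbF_{p_i}$ at time $N$. With probability at least $1/2-o(1)$, the walk therefore lies in the set
$$
\big\{(a,f):\ a_i=N-j\text{ for some }i\le M\text{ and some integer }0\le j\le\tfrac12\log_5M\big\}.
$$
This set has uniform measure at most $M(1+\log_5M)/M^2=o(1)$. Hence $t(P)\ge N+1\ge\frac1{24}t(L)\log_5M$. Since $m\le M^{3M}$, both $s$ and $\log\log t(L)$ are $O(\log M)$, and the proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon, \emph{Eigenvalues and expanders}, Combinatorica \textbf{6} (1986), 83--96.

\bibitem{BHP}
R.~Basu, J.~Hermon and Y.~Peres, \emph{Characterization of cutoff for reversible Markov chains}, Ann. Probab. \textbf{45} (2017), 1448--1487.

\bibitem{BG}
B.~Bekka and Y.~Guivarc'h, \emph{A spectral gap property for random walks under unitary representations}, Geom. Dedicata \textbf{118} (2006), 141--155.

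\bibitem{Biswas}
A.~Biswas, \emph{On a Cheeger type inequality in Cayley graphs of finite groups}, European J. Combin. \textbf{81} (2019), 298--308.

\bibitem{BS}
A.~Biswas and J.~P. Saha, \emph{A spectral bound for vertex-transitive graphs}, arXiv preprint, 2021.

\bibitem{BGGT}
E.~Breuillard, B.~Green, R.~Guralnick and T.~Tao, \emph{Expansion in finite simple groups of Lie type}, J. Eur. Math. Soc. \textbf{17} (2015), 1367--1434.

\bibitem{DHLZ}
Y.~Ding, C.~Hu, S.~Liu and C.~Zhou, \emph{Comparing lower and upper spectral gaps of nonnegative symmetric matrices}, arXiv:2611.24742.

\bibitem{Fill}
J.~A. Fill, \emph{Eigenvalue bounds on convergence to stationarity for nonreversible Markov chains, with an application to the exclusion process}, Ann. Appl. Probab. \textbf{1} (1991), 62--87.

\bibitem{Gowers}
W.~T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. \textbf{17} (2008), 363--387.

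\bibitem{HP}
J.~Hermon and Y.~Peres, \emph{The power of averaging at two consecutive time steps: proof of a mixing conjecture by Aldous and Fill}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{53} (2017), 2030--2042.

\bibitem{HL}
C.~Hu and S.~Liu, \emph{Vertex isoperimetry on signed graphs and spectra of non-bipartite Cayley and Cayley sum graphs}, arXiv:2306.05306.

\bibitem{LL}
W.~Li and S.~Liu, \emph{On the nontrivial extremal eigenvalues of graphs}, arXiv preprint, 2023.

\bibitem{LS04}
M.~W. Liebeck and A.~Shalev, \emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks}, J. Algebra \textbf{276} (2004), 552--601.

\bibitem{LS05}
M.~W. Liebeck and A.~Shalev, \emph{Fuchsian groups, finite simple groups and representation varieties}, Invent. Math. \textbf{159} (2005), 317--367.

\bibitem{MRT}
N.~Moorman, P.~Ralli and P.~Tetali, \emph{On the bipartiteness constant and expansion of Cayley graphs}, European J. Combin. \textbf{103} (2022), 103481.

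\bibitem{vN}
J.~von Neumann, \emph{Eine Spektraltheorie f\"ur allgemeine Operatoren eines unit\"aren Raumes}, Math. Nachr. \textbf{4} (1951), 258--281.

\bibitem{Pearcy}
C.~Pearcy, \emph{An elementary proof of the power inequality for the numerical radius}, Michigan Math. J. \textbf{13} (1966), 289--291.

\bibitem{PS}
Y.~Peres and P.~Sousi, \emph{Mixing times are hitting times of large sets}, J. Theoret. Probab. \textbf{28} (2015), 488--519.

\bibitem{Saha}
J.~P. Saha, \emph{A Cheeger inequality for the lower spectral gap}, arXiv:2306.04436.

\bibitem{SX}
P.~Sarnak and X.~Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. \textbf{64} (1991), 207--227.

\bibitem{Wei}
D.~Wei, \emph{Diffusion and mixing in fluid flow via the resolvent estimate}, Sci. China Math. \textbf{64} (2021), 507--518.

\end{thebibliography}

\end{document}
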